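\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*),font=\normalfont}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
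\newcommand{\fm}{\mathfrak{m}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Rogue waves: the optimal range of exponents]{Rogue waves for semilinear wave equations:\\ the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71; Secondary: 35A15, 35B33}
\keywords{Semilinear wave equation, rogue waves, dual variational method, spectral clusters, critical exponent}

\begin{abstract}
Henninger showed that $V(x)\partial_t^2u+d(t)Mu=\tilde V(x)\tilde d(t)|u|^{p-1}u$ has solutions localized in space and time if a spectral gap condition holds and $1<p<1+\frac1{2\alpha}$, where $\alpha$ measures the growth of the eigenfunctions of $\frac1VM$. Under fewer assumptions we obtain ground states with exponentially decaying energy for $1<p<1+\frac1\alpha$, and we prove that this range is optimal for ground states. The result follows from an existence criterion in terms of $L^{p+1}$ bounds for spectral clusters, which is sharp for every $p>1$. For the weighted Laplacian on $\R^N$ the known range $p<1+\frac1{N^2+2N-4}$ grows to $p<\frac{N+3}{N-1}$. From this exponent on, there are admissible coefficients without any nontrivial bounded solution.
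\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is concerned with real-valued solutions of
\begin{align}\label{eq:main}
V(x)\partial_t^2u+d(t)M(x,\nabla_x)u=\tilde V(x)\tilde d(t)|u|^{p-1}u,\qquad (x,t)\in\R^N\times\R,
\end{align}
that decay in both variables, so-called rogue waves. Henninger \cite{H} found such solutions, with decay understood as integrability, for $1<p<1+\frac1{2\alpha}$. The number $\alpha$ describes the growth of the eigenfunctions of $\frac1VM$. Her proof minimizes the energy functional on a generalized Nehari manifold and builds on the construction of breathers by Henninger, Ohrem and Reichel \cite{HOR}. We ask how far the range of $p$ extends.

We work with the dual variational method. It was used for time-periodic waves by Brezis, Coron and Nirenberg \cite{BCN}, for the Helmholtz equation by Ev\'equoz and Weth \cite{EW}, whose compactness scheme we follow, and for breathers by Mandel and Scheider \cite{MS}. The related time-periodic problem on spheres and other closed manifolds is studied by Zhou \cite{Z} and by Mandel and Weth \cite{MW}. Our linear estimates start from an observation of Mockenhaupt, Seeger and Sogge \cite{MSS} and of Burq, Lebeau and Planchon \cite{BLP}: bounds for spectral clusters imply Strichartz estimates on short time intervals. We extend it to discontinuous $d$ and use the spectral gap to pass to the whole time axis. Strichartz estimates on $\R^N$ with Lipschitz time dependence can be found in \cite{FM}. The nonexistence results rest on an identity in the spirit of Pohozaev \cite{P} and Kazdan and Warner \cite{KW}.

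A subscript as in $L^r_V$ indicates the weight of a Lebesgue space, $r'$ is the conjugate exponent, and $a\lesssim b$ stands for $a\le Cb$ with a constant $C$. We abbreviate $f(u)=|u|^{p-1}u$ and $q=p+1$. Our assumptions are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $V,\tilde V\in L^\infty(\R^N)$, $V>0$ a.e., $0\le\tilde V\lesssim V$ and $\tilde V\neq0$. The operator $A=\frac1VM$ is self-adjoint and non-negative on the real space $L^2_V(\R^N)$ and has compact resolvent. We fix an orthonormal basis with $A\varphi_j=\omega_j^2\varphi_j$ and $0\le\omega_1\le\omega_2\le\dots$.
\item\label{H2} $d\in L^\infty(\R)$, $\operatorname{ess\,inf}d>0$, and the variation of $d$ on $[t,t+1]$ is bounded uniformly in $t$.
\item\label{H3} The operator $B=-\frac1{d}\frac{\mathrm d^2}{\mathrm dt^2}\colon H^2(\R)\subset L^2_d(\R)\to L^2_d(\R)$ satisfies
\[
\inf\{|\sqrt\lambda-\omega_j|:\ j\in\N,\ \lambda\in\operatorname{spec}B\}>0 .
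\]
\item\label{H4} $0\le\tilde d\in L^\infty(\R)$ and $\tilde d>0$ a.e.\ on some open interval. Moreover $\tilde d=\tilde d_\per+\tilde d_\loc$ with $0\le\tilde d_\loc(t)\to0$ as $|t|\to\infty$, where either $\tilde d_\per=0$ (compact case) or $d$ and $\tilde d_\per$ have a common period (asymptotically periodic case).
\end{enumerate}
Since $0\in\operatorname{spec}B$, we have $\omega_1>0$. For $k\in\N$ let $\Pi_k$ be the orthogonal projection onto the span of the $\varphi_j$ with $k-1<\omega_j\le k$, and put
\[
\mu_k(r)=\|\Pi_k\|_{L^2_V\to L^r_{\tilde V}}\quad(2\le r<\infty),\qquad \mu_k(\infty)=\|\Pi_k\|_{L^2_V\to L^\infty}.
\]
Any bound on these numbers is meant to include that all of them are finite.

\begin{theorem}\label{thm:main}
Let $p>1$ and assume \ref{H1}--\ref{H4}. Solutions are understood as in Definition~\ref{def:sol}.
\begin{enumerate}
\item If
\begin{align}\label{eq:crit}
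\mu_k(p+1)=o\bigl(k^{\frac1{p+1}}\bigr)\qquad\text{as }k\to\infty,
\end{align}
then \eqref{eq:main} has a ground state. Every generalized solution satisfies $\|u(\cdot,t)\|_{L^2_V}\lesssim\ee^{-c|t|}$ for some $c>0$.
\item Let $\mu_k(\infty)\lesssim k^\alpha$ with $\alpha\geq0$, and let $p<1+\frac1\alpha$. Then \eqref{eq:crit} holds, so a ground state exists. Every generalized solution is a weak solution, lies in $L^r_{\tilde V}(\R^N\times\R)$ for $2\le r<2+\frac1\alpha$, and satisfies
\begin{align}\label{eq:decay}
\|\partial_tu(\cdot,t)\|_{L^2_V}+\|\sqrt A\,u(\cdot,t)\|_{L^2_V}\lesssim\ee^{-c|t|}.
\end{align}
If $\alpha<\frac12$ and all $\varphi_j$ belong to $C_0(\R^N)$, then $u(x,t)\to0$ as $|(x,t)|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:sol}
Let $\varphi_j\in L^q_{\tilde V}$ for all $j$. A function $u\in L^2_V(\R^N\times\R)$ with $\cN(u)\coloneqq\int|u|^{q}\tilde V\tilde d\dd(x,t)<\infty$ is a \emph{generalized solution} if its coefficients $u_j(t)=\int u\varphi_jV\dd x$ satisfy
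\[
u_j''+\omega_j^2d\,u_j=\tilde d\int_{\R^N}f(u)\varphi_j\tilde V\dd x\qquad\text{in }\mathcal D'(\R).
\]
A \emph{ground state} is a minimizer of $\cN$ among the nontrivial generalized solutions. A \emph{weak solution} is an element $u$ of
\[
\cW=\{h\in L^q_{\tilde V}(\R^N\times\R):\ \partial_th,\ \sqrt A\,h\in L^2_V(\R^N\times\R)\}
\]
such that, for all $h\in\cW$,
\[
\int\bigl(-\partial_tu\,\partial_th+d\,\sqrt Au\,\sqrt Ah\bigr)V\dd(x,t)=\int f(u)h\,\tilde V\tilde d\dd(x,t).
\]
\end{definition}

Weak solutions are generalized solutions, and the energy functional takes the value $\frac{p-1}{2(p+1)}\cN(u)$ at them.

\begin{remark}
The assumptions (A1)--(A9) of \cite{H} amount to \ref{H1}--\ref{H4} together with the following.
\begin{enumerate}[label=(\roman*)]
\item The number of distinct $\omega_j$ in a unit interval is bounded, and $n_j\|\varphi_j\|_\infty^2\lesssim\omega_j^{2\alpha}$, where $n_j$ is the multiplicity of $\omega_j$.
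\item $d$ is periodic near $+\infty$ and near $-\infty$, and some negative power of the eigenvalues of $B$ is summable.
\item $\tilde d>0$ a.e., $V\lesssim\tilde V$, and $V$ is locally bounded away from zero.
\end{enumerate}
By the Cauchy--Schwarz inequality, (i) gives $\mu_k(\infty)\lesssim k^\alpha$. Under (iii) our weak solutions are those of \cite{H}. So Theorem~\ref{thm:main}(b) contains \cite[Theorem~1.1]{H}, doubles its range of $p-1$, dispenses with (ii) and (iii), and adds exponential decay.
\end{remark}

Both parts of Theorem~\ref{thm:main} are optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $\alpha>0$ and every $p\geq1+\frac1\alpha$ there are data satisfying \textup{(A1)--(A9)} of \cite{H} with this $\alpha$ for which \eqref{eq:main} has no ground state. Nor does $\cN$ have a minimizer among the nontrivial weak solutions.
\item For every $p>1$ there are data satisfying \ref{H1}--\ref{H4} and $\mu_k(p+1)\lesssim k^{\frac1{p+1}}$, with $M$ a Sturm--Liouville operator on $\R$, for which $u=0$ is the only generalized solution.
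\end{enumerate}
\end{theorem}

For concrete operators the criterion \eqref{eq:crit} gives more than part (b) of Theorem~\ref{thm:main}. Details on the following examples are in Appendix~\ref{app:ex}.

\subsection{Examples for $M$ and $V$}

\begin{example}[Harmonic oscillator]\label{ex:ho}
Let $N\geq1$, $V=1$ and $M=(-\Delta+|x|^2)^2$. The $\omega_j$ run through $N+2\N_0$.
\end{example}

\begin{example}[Weighted Laplacian]\label{ex:wl}
Let $N\geq2$, $V=(1+|x|^2)^{-2}$ and $M=-\Delta+V$. The $\omega_j$ run through $N-1+2\N_0$.
\end{example}

In \cite{H} the first example is treated for $N=1$. The second is treated for even $N$ and $p<1+\frac1{N^2+2N-4}$, or $p<1+\frac1{N-1}$ in the radial case.

\subsection{Examples for $d$}

\begin{example}[Two steps, cf.\ \cite{H}]\label{ex:step}
Let $d$ have period $\frac{3\pi}4$, with $d=1$ on $[0,\frac\pi2)$ and $d=4$ on $[\frac\pi2,\frac{3\pi}4)$. Then \ref{H2} and \ref{H3} hold if all $\omega_j$ are odd integers.
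\end{example}

\begin{example}[Sawtooth profiles]\label{ex:saw}
Let $d_+$ be the periodic extension of $t^{-4}$ from $[\frac1{2\pi},\frac1\pi)$, shifted so that a period cell starts at $\pi$. Let $d_-$ be the periodic extension of $(3t)^{-4/3}$ from $[\frac{\pi^3}3,\frac{8\pi^3}3)$, shifted so that a cell ends at $0$. Let $d_*$ equal $d_-$ on $(-\infty,0)$, $1$ on $[0,\pi)$ and $d_+$ on $[\pi,\infty)$. Each of $d_+,d_-,d_*$ satisfies \ref{H2} and \ref{H3} if all $\omega_j$ are positive integers. They therefore suit Examples~\ref{ex:ho} and~\ref{ex:wl} in every dimension.
\end{example}

\begin{theorem}\label{thm:ex}
Assume \ref{H1}--\ref{H4}.
\begin{enumerate}
\item In Example~\ref{ex:ho} a ground state exists if $(N-2)p<N+6$. For $N\le3$ it is a weak solution, satisfies \eqref{eq:decay}, and tends to $0$ as $|(x,t)|\to\infty$.
\item In Example~\ref{ex:wl} a ground state exists if $1<p<\frac{N+3}{N-1}$. It is a weak solution satisfying \eqref{eq:decay} if $(N-2)(p-1)<3$, which is automatic for $N\le5$, or if $\tilde V/V$ is Lipschitz on $\Sp^N=\R^N\cup\{\infty\}$. If $N\in\{3,4\}$ and $\tilde V/V$ is smooth on $\Sp^N$, then
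\[
|u(x,t)|\lesssim(1+|x|)^{2-N}\ee^{-c|t|}.
\]
\item In Example~\ref{ex:wl} let $p\geq\frac{N+3}{N-1}$ and $d=d_*$. There are admissible $\tilde V,\tilde d$ for which $u=0$ is the only generalized solution in $L_\loc^{(p-1)(N+1)/2}(\R^N\times\R)$, and hence the only bounded one. For $p=\frac{N+3}{N-1}$ it is the only generalized solution.
\end{enumerate}
\end{theorem}

For the weighted Laplacian the bound on $p$ thus moves from $\frac54$ to $5$ if $N=2$, and from $\frac{21}{20}$ to $\frac73$ if $N=4$.

\begin{remark}
In Theorem~\ref{thm:sharp}(a) the operator $M$ is nonlocal, which (A1)--(A9) permit, and solutions other than ground states do exist. In Theorems~\ref{thm:sharp}(b) and~\ref{thm:ex}(c) the weights $\tilde V$ and $\tilde d$ vanish on open sets, which \ref{H1} and \ref{H4} permit. We do not know whether all solutions can disappear under the positivity assumption (iii).
\end{remark}

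Section~\ref{sec:var} states the estimates for the inverse of the wave operator and sets up the dual problem. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and of Theorem~\ref{thm:ex}(a),(b). The counterexamples are constructed in Section~\ref{sec:opt}. Appendix~\ref{app:ex} deals with the examples and Appendix~\ref{app:res} with the linear estimates.

\section{Variational setting and resolvent estimates}\label{sec:var}

From now on $L^r$ denotes $L^r_{\tilde V}(\R^N\times\R)$, with norm $\|\cdot\|_r$ and duality pairing $\langle\cdot,\cdot\rangle$. For $i\in\Z$ let $I_i=[i,i+1]$ and $\|g\|_{r,i}=\|\one_{I_i}(t)g\|_r$. We also put
\[
|v|_s=\|A^{s/2}v\|_{L^2_V},\qquad E_s(u,t)=|u(\cdot,t)|_s+|\partial_tu(\cdot,t)|_{s-1},\qquad m_k(r)=k^{\frac12-\frac1r}\mu_k(r).
\]
Then \eqref{eq:crit} reads $m_k(q)=o(k^{1/2})$. We have $m_k(2)\lesssim1$, and $m_k(r)$ is log-convex in $1/r$ by H\"older's inequality.

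By \ref{H3} the operator $R_j=(\partial_t^2+\omega_j^2d)^{-1}=(\omega_j^2-B)^{-1}\frac1d$ exists and
\begin{align}\label{eq:L2}
\|R_j\|_{L^2(\R)\to L^2(\R)}\lesssim\omega_j^{-1}.
\end{align}

\begin{lemma}\label{lem:green}
There is $\gamma>0$ such that $R_j$ has a continuous symmetric kernel $G_j$ with $|G_j(t,t')|\lesssim\omega_j^{-1}\ee^{-\gamma|t-t'|}$, uniformly in $j$.
\end{lemma}

The solution operator of $V\partial_t^2u+dMu=\tilde Vg$ is
\[
\cR g=\sum_j(R_jg_j)(t)\varphi_j(x),\qquad g_j(t)=\int_{\R^N}g\,\varphi_j\tilde V\dd x .
\]

\begin{theorem}\label{thm:res}
Let $2<r<\infty$, $2\le\tilde r<\infty$ and $0\le s\le1$ be such that $m_k(r)\lesssim k^s$ and $m_k(\tilde r)\lesssim k^{1-s}$. Then
\begin{align}\label{eq:res}
\|\cR g\|_{r,i}+\sup_{t\in I_i}E_s(\cR g,t)\lesssim\sum_{l\in\Z}\ee^{-\gamma|i-l|}\|g\|_{\tilde r',l}\qquad(i\in\Z,\ g\in L^{\tilde r'}).
\end{align}
In particular $\cR$ is bounded from $L^{\tilde r'}$ to $L^r\cap L^2_V(\R^N\times\R)$. If $m_k(r)=o(k^s)$ or $m_k(\tilde r)=o(k^{1-s})$, then $\one_J\cR$ and $\cR\one_J$ are compact from $L^{\tilde r'}$ to $L^r$ for every bounded time interval $J$.
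\end{theorem}

Both statements are proved in Appendix~\ref{app:res}. If $r=\tilde r$, then $\langle\cR g,h\rangle=\sum_j\int h_jR_jg_j\dd t$ for $g,h\in L^2\cap L^{r'}$, so $\cR$ is symmetric.

The equation $y''+\omega_j^2dy=0$ has no nontrivial solution in $L^2(\R)$. Hence, if $m_k(q)\lesssim k^{1/2}$, the generalized solutions are exactly the functions with
\begin{align}\label{eq:fix}
u=\cR(\tilde df(u)),\qquad u\in L^q .
\end{align}
In this situation we define
\[
b=\tilde d^{1/q},\qquad \cK v=b\,\cR(bv),\qquad Q(v)=\langle\cK v,v\rangle,\qquad S=\sup_{\|v\|_{q'}=1}Q(v)<\infty .
\]

\begin{lemma}\label{lem:dual}
We have $S>0$, and $\cN(u)\geq S^{-q/(p-1)}$ for every nontrivial generalized solution. If $S$ is attained, then equality holds for some solution, which is therefore a ground state.
\end{lemma}

\begin{proof}
Let $\chi\neq0$ be a test function supported in an interval on which $\tilde d>0$ a.e. By \eqref{eq:L2},
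\[
\omega_j^2\langle(\omega_j^2-B)^{-1}\chi,\chi\rangle_{L^2_d}=\|\chi\|_{L^2_d}^2+\langle(\omega_j^2-B)^{-1}B\chi,\chi\rangle_{L^2_d}>0
\]
for all $j$ larger than some $n$. Choose a bounded, compactly supported $\zeta$ with $\zeta\tilde V\neq0$ such that $\zeta_j=\int\zeta\varphi_j\tilde V\dd x$ vanishes for $j\le n$. For $g=\zeta(x)d(t)\chi(t)$ we find
\[
\langle\cR g,g\rangle=\sum_{j>n}\zeta_j^2\langle(\omega_j^2-B)^{-1}\chi,\chi\rangle_{L^2_d}>0 .
\]
Thus $Q(\one_{\{b>\eps\}}g/b)>0$ for small $\eps$, and $S>0$.

If $u\neq0$ solves \eqref{eq:fix}, then $v=f(bu)\neq0$ and $\cK v=bu$. So $\cN(u)=Q(v)\le S\cN(u)^{2p/q}$, which is the lower bound. A maximizer $v$ satisfies $v=f(\cK v/S)$. Then $u=S^{-p/(p-1)}\cR(bv)$ solves \eqref{eq:fix} and has $\cN(u)=S^{-q/(p-1)}$.
\end{proof}

The next lemma will allow us to differentiate solutions along symmetries of $\cR$, even at the critical exponent.

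\begin{lemma}\label{lem:diff}
Let $2<r<\infty$ and $m_k(r)\lesssim k^{1/2}$. For small $\sigma>0$ let $z_\sigma\in L^r$ satisfy $z_\sigma=\cR(U_\sigma z_\sigma+h_\sigma)$. Assume that, as $\sigma\to0$, $U_\sigma\to U$ in $L^{r/(r-2)}$, $h_\sigma$ is bounded in $L^{r'}$, and $\langle z_\sigma,\phi\rangle$ converges for all $\phi$ in a dense subset of $L^{r'}$. Then $z_\sigma$ stays bounded and converges weakly in $L^r$.
\end{lemma}

\begin{proof}
The operator $z\mapsto\cR(Uz)$ is compact on $L^r$. Indeed, its norm is $\lesssim\|U\|_{r/(r-2)}$, so we may assume that $U$ is bounded with compact support. Then $z\mapsto Uz$ maps $L^r$ to $L^2$, and Theorem~\ref{thm:res} applies with $\tilde r=2$, $s=\frac12$.

Suppose $\|z_\sigma\|_r\to\infty$ along a sequence. Then $\hat z_\sigma=z_\sigma/\|z_\sigma\|_r\rightharpoonup0$, and therefore $\hat z_\sigma=\cR(U\hat z_\sigma)+o(1)\to0$ in norm. This contradiction proves boundedness, and weak convergence follows.
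\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{Existence of a ground state}

\begin{theorem}\label{thm:max}
If \eqref{eq:crit} holds, then $S$ is attained.
\end{theorem}

\begin{proof}
Ekeland's principle, applied to $Q(v)/\|v\|_{q'}^2$, yields a sequence with
\[
\|v_n\|_{q'}=1,\qquad Q(v_n)\to S,\qquad \cK v_n-Sf^{-1}(v_n)\to0\ \text{ in }L^q .
\]
We may assume $v_n\rightharpoonup v$. For bounded $J$ the operator $\one_J\cK$ is compact, so $\one_Jv_n\to\one_Jf(\cK v/S)$ in $L^{q'}$. Thus $v_n\to v$ strongly on bounded time intervals, and $v=f(\cK v/S)$. It follows that $S\|v\|_{q'}^{q'}=Q(v)\le S\|v\|_{q'}^2$. Since $q'<2$ and $\|v\|_{q'}\le1$, either $v=0$ or $v$ is a maximizer.

\emph{Periodic case.} Let $d$ and $\tilde d$ have a common period $T$. By \eqref{eq:res},
\[
Q(v_n)\lesssim\sum_i\|v_n\|_{q',i}^2\le\sup_i\|v_n\|_{q',i}^{2-q'} .
\]
After translating each $v_n$ by a multiple of $T$, its norm on a fixed bounded time interval stays away from zero. Hence $v\neq0$. Apart from periodicity, only $S>0$ was used here.

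\emph{General case.} Suppose $v=0$. Define $b_\per,Q_\per,S_\per$ with $\tilde d_\per$ in place of $\tilde d$, noting that $\tilde d_\per\geq0$ by \ref{H4}. Since $b-b_\per$ vanishes at infinity, $\|(b-b_\per)v_n\|_{q'}\to0$. Therefore $S_\per\geq\lim Q_\per(v_n)=S>0$. This excludes the compact case, and by the previous step $S_\per$ has a maximizer $v_\per$. Since $b_\per\le b$, the function $\hat v=\one_{\{b>0\}}v_\per b_\per/b$ satisfies $\|\hat v\|_{q'}\le1$ and $Q(\hat v)=S_\per\geq S$. So $\hat v$ is a maximizer.
\end{proof}

\subsection{Decay and regularity}

Let $\cL^r$ be the space of all $g$ with $\sup_i\ee^{\gamma|i|/2}\|g\|_{r,i}<\infty$. Under the assumptions of Theorem~\ref{thm:res},
\begin{align}\label{eq:weighted}
g\in\cL^{\tilde r'}\quad\Longrightarrow\quad\cR g\in\cL^r\ \text{ and }\ E_s(\cR g,t)\lesssim\ee^{-\gamma|t|/2}.
\end{align}

\begin{lemma}\label{lem:decay}
If $m_k(q)\lesssim k^{1/2}$, every generalized solution lies in $\cL^q$ and satisfies $E_{1/2}(u,t)\lesssim\ee^{-\gamma|t|/2}$.
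\end{lemma}

\begin{proof}
The numbers $a_i=\|u\|_{q,i}$ tend to zero as $|i|\to\infty$, and $a_i\lesssim\sum_l\ee^{-\gamma|i-l|}a_l^p$. The bounded weights $\eta_i=\min\{\ee^{\gamma|i|/2},n\}$ satisfy $\eta_i\le\ee^{\gamma|i-l|/2}\eta_l$. Hence
\[
\sup_i\eta_ia_i\le C\sup_l\eta_la_l^p\le C'+\tfrac12\sup_l\eta_la_l ,
\]
where $C'$ accounts for the finitely many $l$ with $Ca_l^{p-1}>\frac12$. The constants do not depend on $n$. Letting $n\to\infty$ gives $u\in\cL^q$, and \eqref{eq:weighted} gives the rest.
\end{proof}

\begin{lemma}\label{lem:energy}
Assume that for some $\eps>0$
\begin{align}\label{eq:two}
m_k(q)\lesssim k^{\frac12-\eps}\qquad\text{and}\qquad m_k(2p)\lesssim k^{1-\eps}.
\end{align}
Then every generalized solution lies in $\cL^{2p}$, is a weak solution and satisfies \eqref{eq:decay}. If in addition $\mu_k(\infty)\lesssim k^\alpha$ with $\alpha<\frac12$ and all $\varphi_j\in C_0(\R^N)$, then $u\in C_0(\R^N\times\R)$.
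\end{lemma}

\begin{proof}
For $\vartheta\in[0,1]$ let $\frac1{r_\vartheta}=\frac{1-\vartheta}q+\frac\vartheta{2p}$ and $\frac1{\tilde r_\vartheta}=\frac{1-\vartheta}q+\frac\vartheta2$. Then $r_\vartheta=p\,\tilde r_\vartheta'$, and by log-convexity
\[
m_k(r_\vartheta)\lesssim k^{\frac{1+\vartheta}2-\eps},\qquad m_k(\tilde r_\vartheta)\lesssim k^{\frac{1-\vartheta}2}.
\]
If $u\in\cL^{r_\vartheta}$, then $\tilde df(u)\in\cL^{\tilde r_\vartheta'}$. By \eqref{eq:weighted} with $s=\frac{1+\vartheta}2$ we get $u\in\cL^{r_{\vartheta'}}$ for $\vartheta'=\min\{1,\vartheta+2\eps\}$. Lemma~\ref{lem:decay} starts this iteration at $\vartheta=0$, and after finitely many steps $u\in\cL^{2p}$.

One more step, with $\tilde r=2$ and $s=1$, yields \eqref{eq:decay}. So $u\in\cW$. To obtain the weak formulation, test the equation for $u_j$ with the $j$-th coefficient of $h\in\cW$ and sum over $j$. Parseval's identity applies because $f(u)\tilde V/V\in L^2_V(\R^N\times\R)$.

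Finally, if $\alpha<\frac12$, then $\sum_{k>n}\|\Pi_ku(\cdot,t)\|_\infty\lesssim n^{\alpha-1/2}|u(\cdot,t)|_1$. Thus $u$ is a uniform limit of finite sums $\sum u_j\varphi_j$, each of which lies in $C_0(\R^N\times\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:dual}, Theorem~\ref{thm:max} and Lemma~\ref{lem:decay}. In part (b), interpolation gives $m_k(r)\lesssim k^{(2\alpha+1)(\frac12-\frac1r)}$. The condition $p<1+\frac1\alpha$ is equivalent to $(2\alpha+1)(p-1)<p+1$. So the exponent is less than $\frac12$ for $r=q$, and less than $\frac{p+1}{2p}<1$ for $r=2p$. Hence \eqref{eq:crit} and \eqref{eq:two} hold, and Lemma~\ref{lem:energy} applies. The claim $u\in L^r$ for $2<r<2+\frac1\alpha$ follows from Theorem~\ref{thm:res} with $\tilde r=2$, $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(a),(b)]
(a) By \eqref{eq:KT}, the first bound in \eqref{eq:two} holds if $(N-2)p<N+6$. For $N\le3$ the second one holds too, and $\mu_k(\infty)\lesssim k^{1/4}$. Now apply Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:energy}.

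(b) By \eqref{eq:Sogge}, the first bound in \eqref{eq:two} holds for $p<\frac{N+3}{N-1}$, and the second if moreover $(N-2)(p-1)<3$. This gives the ground state and the first regularity statement. For the others we pass to the sphere as in Appendix~\ref{app:ex}. With $u=\rho^{(N-2)/2}w$ we have
\[
w=\cR_\Sp(\tilde d\kappa f(w)),\qquad\kappa=\frac{\tilde V}V\rho^{a/2},\qquad a=(N-2)(p-1),
\]
and $\sqrt\rho$ is a multiple of the chordal distance to the point $\infty$. Theorem~\ref{thm:res} for $\cR_\Sp$ shows $w\in L^q(\Sp^N\times\R)$.

\emph{Step 1: Lipschitz weights.} Let $\tilde V/V$ be Lipschitz and $a\geq1$, so that $\kappa$ is Lipschitz. Let $w_\sigma,\kappa_\sigma$ be the compositions of $w,\kappa$ with a one-parameter group of rotations. Rotations commute with $\cR_\Sp$. Hence $z_\sigma=(w_\sigma-w)/\sigma$ satisfies the assumptions of Lemma~\ref{lem:diff} with $r=q$ and
\[
U_\sigma=\tilde d\kappa\int_0^1f'(w+\vartheta(w_\sigma-w))\dd\vartheta,\qquad h_\sigma=\tilde d\,\frac{\kappa_\sigma-\kappa}\sigma f(w_\sigma).
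\]
So $z_\sigma$ is bounded in $L^q$, and then $\sup_tE_{1/2}(z_\sigma,t)$ is bounded by \eqref{eq:res}. The rotation fields span the tangent bundle, so $\sup_tE_{3/2}(w,t)<\infty$. Interpolation with Lemma~\ref{lem:decay} gives \eqref{eq:decay}. Elements of $\cW$ correspond to functions in $H^1(\Sp^N\times\R)$, and this space embeds into $L^q(\Sp^N\times\R)$. The weak formulation therefore follows by density of finite sums.

\emph{Step 2: $H^2$ bounds.} Let $N\in\{3,4\}$ and let $\tilde V/V$ be smooth. Then $\kappa\in L^\infty\cap W^{1,N}\cap W^{2,1}$. All function spaces below are over $\Sp^N$, and all bounds are uniform in $t$. By Lemma~\ref{lem:green}, a bound for $\kappa f(w)$ in $H^s$ gives a bound for $w$ in $H^{s+1}$.

Suppose that $w$ is bounded in $H^{N/2-\delta}$, where $0<\delta\le\frac N2-1$ and $(p-1)\delta<1$. This holds with $\delta=\frac N2-1$ by \eqref{eq:decay}, unless $N=4$ and $p\geq2$. In that case it holds with $\delta=\frac12$ by Step~1. By Sobolev's inequality $w\in L^{N/\delta}$ and $\nabla w\in L^{N/(\delta+1)}$. Thus $\kappa f(w)$ is bounded in $W^{1,\beta}$ with $\beta=\frac N{p\delta+1}>1$.

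If $\beta<2$, then $W^{1,\beta}\subset H^{N/2-p\delta}$. We may then replace $\delta$ by $p\delta-1$, or by an arbitrarily small positive number if $p\delta-1\le0$. The decrements $1-(p-1)\delta$ are positive and increase. After finitely many steps $\beta\geq2$, and $w$ is bounded in $H^2$.

\emph{Step 3: pointwise bounds.} For $N=4$ we need slightly more than $H^2$. For a rotation field $Z$ we have $Z(\kappa f(w))=(Z\kappa)f(w)+\kappa f'(w)Zw$. Each of the five factors is H\"older continuous under rotations with respect to the $L^1$ norm. Moreover $Z\kappa$ and $Zw$ are bounded in $L^4$, and the other three in every $L^r$ with $r<\infty$. By interpolation, the former two are H\"older continuous in $L^3$ and the latter three in $L^{12}$. So $Z(\kappa f(w))$ is H\"older continuous under rotations in $L^2$, and hence bounded in $H^\eps$ for some $\eps>0$. It follows that $w$ is bounded in $H^{2+\eps}$.

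In both dimensions $w$ is now bounded in some $H^s$ with $s>\frac N2$. Interpolation with \eqref{eq:decay} gives $\|w(\cdot,t)\|_\infty\lesssim\ee^{-c|t|}$ with a smaller $c>0$. Since $\rho\lesssim(1+|x|)^{-2}$, the proof is complete.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Loss of ground states}

The example consists of infinitely many uncoupled circles. Each carries a narrow travelling wave that does not disperse, as in Knapp's example from restriction theory.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $N=1$, let $d$ be as in Example~\ref{ex:step}, and let $\tilde d=1$. Enumerate the intervals $[2\pi l,2\pi(l+1))$, $l\in\Z$, as $\Omega_1,\Omega_2,\dots$. Put $\lambda_n=5^n$ and $V=V_n\coloneqq\lambda_n^{-2\alpha}$ on $\Omega_n$. Choose pairwise distinct odd integers $\omega_{n,m}\geq\lambda_n$, for $n\in\N$ and $m\in\N_0$, such that $\omega_{n,m}=\lambda_n+2m$ for $m\le\lambda_n$. Define $A$ by giving $\one_{\Omega_n}\cos mx$ and $\one_{\Omega_n}\sin mx$ the eigenvalue $\omega_{n,m}^2$.

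The multiplicities are at most two, and the normalized eigenfunctions are bounded by $\lambda_n^\alpha\le\omega_{n,m}^\alpha$. Since $d$ is periodic, $B$ has no eigenvalues. So (A1)--(A9) hold for $\tilde V=\sum_nc_nV\one_{\Omega_n}$ whenever the $c_n$ lie between two positive constants.

The equation decouples into the problems with weights $c_nV\one_{\Omega_n}$. For each of them $\mu_k(r)$ is bounded in $k$ for every finite $r$, so \eqref{eq:two} holds. Let $S_n$ be the number $S$ for the weight $V\one_{\Omega_n}$. By Section~\ref{sec:proof} and scaling, the least value of $\cN$ among the nontrivial solutions supported in $\Omega_n\times\R$ is
\[
e_n=c_n^{-2/(p-1)}S_n^{-q/(p-1)}>0,
\]
and it is attained by a weak solution. Every nontrivial solution has $\cN(u)\geq e_n$ for some $n$. It thus suffices to arrange that $\inf_ne_n$ is not attained.

We estimate $S_n$ from below. Write $\lambda=\lambda_n$ and $\omega_m=\lambda+2m$, and fix $0\neq\chi\in C_c^\infty(0,\frac\pi2)$. On $\Omega_n\times\R$ let
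\begin{align*}
Y&=\chi(t)\operatorname{Re}\sum_{m=1}^\lambda\ee^{\ii((\omega_m-1)t-mx)},\\
g&=\partial_t^2Y+AY=\operatorname{Re}\sum_{m=1}^\lambda\bigl((2\omega_m-1)\chi+2\ii(\omega_m-1)\chi'+\chi''\bigr)\ee^{\ii((\omega_m-1)t-mx)} .
\end{align*}
Since $d=1$ on the support of $\chi$, we have $\cR g=Y$. For large $n$,
\[
\langle\cR g,g\rangle=\pi V_n\sum_{m=1}^\lambda\int\bigl((2\omega_m-1)\chi^2-\chi'^2\bigr)\dd t\gtrsim V_n\lambda^2 .
\]
Summation by parts gives $|g|\lesssim\lambda\min\{\lambda,\operatorname{dist}(x-2t,2\pi\Z)^{-1}\}$, and so $\|g\|_{q'}\lesssim V_n^{1/q'}\lambda^{1+1/q}$. Consequently
\[
S_n\gtrsim\lambda_n^{\frac2q(\alpha(p-1)-1)} .
\]
If $p>1+\frac1\alpha$, take $c_n=1$; then $e_n\to0$. If $p=1+\frac1\alpha$, then $S_n\gtrsim1$. Also $S_n\lesssim1$ by Theorem~\ref{thm:res}, because $m_k(q)\lesssim k^{1/2}$ for the weight $V$. We can therefore choose admissible $c_n$ with $e_n=1+\frac1n$.
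\end{proof}

\subsection{Loss of all solutions}

We prove Theorems~\ref{thm:sharp}(b) and~\ref{thm:ex}(c) together. Although $d_*$ is discontinuous, the linear problem keeps a noncompact group of conformal symmetries. We choose the nonlinear weight to decrease along its orbits.

\begin{proof}[Proof of Theorems~\ref{thm:sharp}(b) and~\ref{thm:ex}(c)]
\emph{Step 1: the data.} In both cases let $d=d_*$ and $\tau=2t$. Let $\tilde d=\cos\tau$ for $0\le\tau\le\frac\pi2$ and $\tilde d=0$ otherwise.

For Theorem~\ref{thm:ex}(c) we pass to $w=\rho^{-(N-2)/2}u$ on the sphere. Let $\theta$ be the geodesic distance from the point $x=0$, so that $\rho=1+\cos\theta$. Choose $\tilde V=\rho^{-(N-2)(p-1)/2}(\cos\theta)_+V$, which means $\kappa=(\cos\theta)_+$. Put
\[
\Sigma=\Sp^N\times\{0\le\tau\le2\pi\},\qquad P=\partial_\tau^2-\Delta_\Sp+\tfrac{(N-1)^2}4,\qquad r=\tfrac{2(N+1)}{N-1}\le q,
\]
and let $\fm$ be the product of the round measure and $\mathrm dt$. By \eqref{eq:Sogge}, Theorem~\ref{thm:res} and Lemma~\ref{lem:diff} hold for $\cR_\Sp$ with this $r$.

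For Theorem~\ref{thm:sharp}(b) let $x=\cot\theta$ with $\theta\in(0,\pi)$, and put
\[
V=(1+x^2)^{-\frac{p+1}{p-1}},\qquad\tilde V=(\cos\theta)_+V,\qquad w=(\sin\theta)^{\frac2{p-1}}u .
\]
The measure $V\dd x$ equals $(\sin\theta)^{4/(p-1)}\dd\theta$. So $u\mapsto w$ maps $L^2_V$ isometrically onto $L^2(\mathrm d\theta)$, and $L^q_V$ onto $L^q(\sin^{-2}\theta\dd\theta)$. Let $A$ correspond to $-4\partial_\theta^2$ with Dirichlet conditions. Then $M=VA$ is a Sturm--Liouville operator and $\omega_j=2j$. Since
\[
\int_0^\pi\frac{|\sin j\theta|^q}{\sin^2\theta}\dd\theta\le\int_0^\pi\frac{\sin^2j\theta}{\sin^2\theta}\dd\theta=\pi j,
\]
we have $\mu_k(q)\lesssim k^{1/q}$, even with $V$ in place of $\tilde V$. Here we put
\[
\Sigma=(0,\pi)\times\{0\le\tau\le2\pi\},\qquad P=\sin^2\theta\,(\partial_\tau^2-\partial_\theta^2),\qquad r=q,\qquad\mathrm d\fm=\frac{\mathrm d\theta\dd t}{\sin^2\theta}.
\]
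Theorem~\ref{thm:res} and Lemma~\ref{lem:diff}, used with the weight $V$, carry over to $L^r(\fm)$ and $L^{r'}(\fm)$ through the isometries $u\mapsto w$ and $g\mapsto(\sin\theta)^{2p/(p-1)}g$.

In both cases, restricting the solution operator to $\Sigma$ gives a bounded symmetric operator $\cG\colon L^{r'}(\Sigma,\fm)\to L^r(\Sigma,\fm)$. Lemma~\ref{lem:diff} holds for $\cG$ with the same proof. By \eqref{eq:psi}, for $F\in C_c^\infty$ in the interior of $\Sigma$, the function $w=\cG F$ is the unique smooth solution of
\begin{align}\label{eq:bvp}
4Pw=F,\qquad\partial_\tau w|_{\tau=0}=0,\qquad w|_{\tau=2\pi}=0,
\end{align}
with $w=0$ at $\theta=0,\pi$ in the one-dimensional case. A generalized solution satisfies
\[
w=\cG(Wf(w))\ \text{ on }\Sigma,\qquad W=\one_{\{\tau,\theta<\pi/2\}}\cos\tau\cos\theta .
\]
Note that $W$ is Lipschitz on $\Sigma$.

Let $\hat r=(p-1)r/(r-2)\geq r$. If $q=r$, then $\cN(u)<\infty$ gives $Wf(w)\in L^{r'}$, so $w\in L^r=L^{\hat r}$. If $q>r$, then $\hat r=(p-1)(N+1)/2$, and $w\in L^{\hat r}$ near $\operatorname{supp}W$ by assumption. As $\hat r\geq pr'$, we again obtain $w\in L^r(\Sigma,\fm)$.

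\emph{Step 2: the symmetry.} Let $\Phi_\sigma$ be the flow of the smooth vector field
\[
X=\sin\tau\cos\theta\,\partial_\tau+\cos\tau\sin\theta\,\partial_\theta,
\]
and let $\cJ_\sigma$ be its Jacobian with respect to $\fm$. We have $X(\tau\pm\theta)=\sin(\tau\pm\theta)$ and $X\sin\theta=\cos\tau\cos\theta\sin\theta$. So the Lie derivative along $X$ multiplies both $-\mathrm d\tau^2+\mathrm d\theta^2$ and $\sin^2\theta$ by $2\cos\tau\cos\theta$.

In the spherical case, $X$ is therefore a conformal Killing field of the Lorentzian cylinder $\Sp^N\times\R$, with $\operatorname{div}_\fm X=(N+1)\cos\tau\cos\theta$, and $P$ is the conformal wave operator of this cylinder. In the one-dimensional case, $X$ is a Killing field of $\sin^{-2}\theta\,(-\mathrm d\tau^2+\mathrm d\theta^2)$, $P$ is the wave operator of this metric, and $\cJ_\sigma=1$. In both cases
\[
P\bigl(\cJ_\sigma^{1/r}\,w\circ\Phi_\sigma\bigr)=\cJ_\sigma^{1/r'}\,(Pw)\circ\Phi_\sigma
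\]
for smooth $w$. The flow preserves $\Sigma$ and each part of its boundary, and it commutes with the reflection $\tau\mapsto-\tau$. Hence $w\mapsto\cJ_\sigma^{1/r}w\circ\Phi_\sigma$ preserves the boundary conditions in \eqref{eq:bvp}. By uniqueness and density,
\[
\cJ_\sigma^{1/r}\,(\cG F)\circ\Phi_\sigma=\cG\bigl(\cJ_\sigma^{1/r'}F\circ\Phi_\sigma\bigr)\qquad\text{for all }F\in L^{r'}(\Sigma,\fm).
\]
For our solution this says
\[
w_\sigma=\cG(W_\sigma f(w_\sigma)),\qquad w_\sigma=\cJ_\sigma^{1/r}\,w\circ\Phi_\sigma,\qquad W_\sigma=\cJ_\sigma^{1-q/r}\,W\circ\Phi_\sigma .
\]

\emph{Step 3: the identity.} Put $z_\sigma=(w_\sigma-w)/\sigma$. Then
\begin{align}\label{eq:expand}
W_\sigma f(w_\sigma)=Wf(w)+\sigma(U_\sigma z_\sigma+h_\sigma),
\end{align}
where $U_\sigma=W\int_0^1f'(w+\vartheta(w_\sigma-w))\dd\vartheta$ and $h_\sigma=\sigma^{-1}(W_\sigma-W)f(w_\sigma)$. As $\sigma\to0$, $w_\sigma\to w$ in $L^r$, and also in $L^{\hat r}$ near $\operatorname{supp}W$. The quotients $\sigma^{-1}(W_\sigma-W)$ converge boundedly a.e.\ to
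\[
\dot W=XW+\bigl(1-\tfrac qr\bigr)W\operatorname{div}_\fm X .
\]
Hence $U_\sigma\to Wf'(w)$ in $L^{r/(r-2)}$ and $h_\sigma\to\dot Wf(w)$ in $L^{r'}$. Moreover $z_\sigma$ converges in the sense of distributions. By Lemma~\ref{lem:diff}, $z_\sigma\rightharpoonup z$ in $L^r$.

The symmetry of $\cG$ and a change of variables give, respectively,
\[
\int W_\sigma f(w_\sigma)w\dd\fm=\int Wf(w)w_\sigma\dd\fm,\qquad\int W_\sigma f(w_\sigma)w_\sigma\dd\fm=\int Wf(w)w\dd\fm .
\]
Insert \eqref{eq:expand}, divide by $\sigma$ and let $\sigma\to0$. With $\Gamma=\int Wf(w)z\dd\fm$ the two identities become
\[
p\Gamma+\int\dot W|w|^q\dd\fm=\Gamma,\qquad p\Gamma+\int\dot W|w|^q\dd\fm=-\Gamma .
\]
Thus $\Gamma=0$ and $\int\dot W|w|^q\dd\fm=0$. Now $\dot W=0$ a.e.\ on $\{W=0\}$. On $\{W>0\}$ we have $\operatorname{div}_\fm X\geq0$, and since $q\geq r$,
\[
\dot W\le XW=-\sin^2\tau\cos^2\theta-\cos^2\tau\sin^2\theta<0\quad\text{a.e.}
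\]
Therefore $Wf(w)=0$. The right-hand side of \eqref{eq:main} vanishes, and $u=0$.
\end{proof}

\appendix

\section{Details on the examples}\label{app:ex}

We write $y_r=\frac12-\frac1r$.

\medskip
\emph{Example~\ref{ex:ho}.} The eigenfunction estimates of Koch and Tataru \cite{KT} for the Hermite operator imply $\mu_k(r)\lesssim k^{\frac12\max\{0,\,Ny_r-1\}}$ for $2\le r\le\infty$. Hence
\begin{align}\label{eq:KT}
m_k(r)\lesssim k^{\max\{y_r,\ \frac{N+2}2y_r-\frac12\}}.
\end{align}

\emph{Example~\ref{ex:wl}.} Identify $\R^N\cup\{\infty\}$ with $\Sp^N$ by stereographic projection. With $\rho=2/(1+|x|^2)$, the round measure is $\rho^N\dd x$ and $V=\rho^2/4$. For $u=\rho^{(N-2)/2}w$ the conformal covariance of the Laplacian reads
\[
-\Delta u=\rho^{\frac{N+2}2}\bigl(-\Delta_\Sp+\tfrac{N(N-2)}4\bigr)w .
\]
So $A$ corresponds to $A_\Sp=-4\Delta_\Sp+(N-1)^2$. This is the self-adjoint realization used in \cite{H}, and its eigenvalue on spherical harmonics of degree $n$ is $(2n+N-1)^2$. Equation \eqref{eq:main} becomes
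\[
\partial_t^2w+dA_\Sp w=\tilde d\kappa f(w),\qquad\kappa=\frac{\tilde V}V\rho^{\frac{(N-2)(p-1)}2}.
\]
We denote by $\cR_\Sp$ the operator $\cR$ for $A_\Sp$ with both weights equal to $\rho^N$.

Sogge's theorem \cite{S} states that $\|Y\|_{L^r}\lesssim(1+n)^{\max\{\frac{N-1}2y_r,\,Ny_r-\frac12\}}\|Y\|_{L^2}$ for spherical harmonics $Y$ of degree $n$ and $2\le r\le\infty$. Moreover $\int|u|^rV\dd x=\frac14\int_{\Sp^N}\rho^{(N-2)(r-2)/2}|w|^r$ and $\rho\le2$. Thus both for $A$ and for $A_\Sp$,
\begin{align}\label{eq:Sogge}
m_k(r)\lesssim k^{\max\{\frac{N+1}2y_r,\ (N+1)y_r-\frac12\}}.
\end{align}
The exponent increases strictly in $r$ and equals $\frac12$ at $r=\frac{2(N+1)}{N-1}$. At $r=2p$ it is less than $1$ exactly if $(N-2)(p-1)<3$.

\medskip
\emph{Examples~\ref{ex:step} and~\ref{ex:saw}.} Assumption \ref{H2} is clear. Consider the transfer matrix of $y''+\omega^2dy=0$ over one period cell in the coordinates $(y,y'/\omega)$. It has determinant one. It is bounded uniformly in $\omega$ by \eqref{eq:ode} below, which only uses \ref{H2}.

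In Example~\ref{ex:step}, with $\omega$ odd, this matrix is $\operatorname{diag}(-\frac12,-2)$. Now let $\omega\in\N$. For $d=t^{-4}$, the solution $t\sin(\omega/t)$ vanishes at both ends of the cell, and $|y'|$ is halved from left to right. For $d=(3t)^{-4/3}$, put $\xi=(3t)^{1/3}\in[\pi,2\pi]$. The solution $\omega\xi\cos\omega\xi-\sin\omega\xi$ has vanishing derivative at both ends, and $|y|$ is doubled. In all three cases the eigenvalues have moduli $2$ and $\frac12$. Hence the $n$-th power of the matrix has norm $\lesssim2^{|n|}$, and the angle between its eigenlines is bounded below.

Let $n(t)$ be the signed number of period cells between $0$ and $t$. For the periodic coefficients, the Floquet solutions $\psi^\pm$ satisfy $|\psi^\pm(t)|\lesssim2^{\mp n(t)}$, and their Wronskian has modulus $\gtrsim\omega$. For $d_*$ the same is true of the solutions determined by
\begin{align}\label{eq:psi}
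\psi^-(t)=\cos\omega t,\qquad\psi^+(t)=\sin\omega t\qquad(0\le t\le\pi),
\end{align}
because $(\psi^-)'(0)=0$ and $\psi^+(\pi)=0$. The Green function built from $\psi^\pm$ is bounded by $C\omega^{-1}2^{-|n(t)-n(t')|}$. Schur's test gives $\operatorname{dist}(\omega^2,\operatorname{spec}B)\gtrsim\omega$, which implies \ref{H3}.

\section{Proofs of the resolvent estimates}\label{app:res}

For a real function $y$ and $\omega\geq\omega_1$ put $[y]=(y^2+\omega^{-2}y'^2)^{1/2}$. Solutions of $y''+\omega^2dy=0$ satisfy, uniformly in $\omega$,
\begin{align}\label{eq:ode}
[y](t)\lesssim[y](t')\qquad\text{for }|t-t'|\le2 .
\end{align}
For smooth $d$ this follows from $|e'|\le|d'|e/d$, where $e=y'^2+\omega^2dy^2$. The general case follows by mollifying $d$. On an interval $J$ of length one we also have $\|y'\|_{L^2(J)}\lesssim\omega\|y\|_{L^2(J)}+\omega^{-1}\|y''\|_{L^2(J)}$. Therefore solutions satisfy
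\begin{align}\label{eq:obs}
[y](t)\lesssim\|y\|_{L^2(J)}\qquad(t\in J).
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Since $\omega_j^2\notin\operatorname{spec}B$, there are real solutions $\psi_j^\pm$, square integrable near $\pm\infty$, with Wronskian $\Wr_j\neq0$. The kernel of $R_j$ is
\[
G_j(t,t')=\Wr_j^{-1}\,\psi_j^+(\max\{t,t'\})\,\psi_j^-(\min\{t,t'\}),
\]
see \cite[Chapter~9]{T}. For $y=R_jh$ we have $\int y'^2=\omega_j^2\int dy^2-\int hy$. With \eqref{eq:L2} this gives $\|[y]\|_{L^2}\lesssim\omega_j^{-1}\|h\|_{L^2}$.

Let $\chi$ be a translate of a fixed smooth cutoff, equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+1,\infty)$. Apply the last estimate to $\chi\psi_j^+=R_j(2\chi'(\psi_j^+)'+\chi''\psi_j^+)$ and use \eqref{eq:ode}. We obtain
\[
\Psi(t)\coloneqq\int_t^\infty[\psi_j^+]^2\lesssim[\psi_j^+](t)^2=-\Psi'(t).
\]
So $\Psi$ decays at a uniform exponential rate, and $[\psi_j^+]^2$ is comparable to $\Psi$ by \eqref{eq:ode}. Hence $[\psi_j^+](t)\lesssim\ee^{-\gamma(t-t')}[\psi_j^+](t')$ for $t\geq t'$.

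The operator $\one_{(t',\infty)}R_j\one_{(-\infty,t')}$ has rank one. Its norm is
\[
|\Wr_j|^{-1}\|\psi_j^+\|_{L^2(t',\infty)}\|\psi_j^-\|_{L^2(-\infty,t')}\lesssim\omega_j^{-1}.
\]
Together with \eqref{eq:obs} this yields
\begin{align}\label{eq:dich}
|\Wr_j|^{-1}\,[\psi_j^+](t)\,[\psi_j^-](t')\lesssim\omega_j^{-1}\ee^{-\gamma(t-t')}\qquad(t\geq t'),
\end{align}
which proves the lemma.
\end{proof}

For constant $d$ the next lemma is the argument of \cite[Theorem~2]{BLP}.

\begin{lemma}\label{lem:stri}
Let $2\le r<\infty$ and $i\in\Z$. Let $y_j$ solve $y_j''+\omega_j^2dy_j=0$ with $[y_j](i)=1$. Then, uniformly in $i$, every finitely supported real sequence $c$ satisfies
\[
\Bigl\|\sum_jc_jy_j\varphi_j\Bigr\|_{r,i}^2\lesssim\sum_km_k(r)^2\sum_{k-1<\omega_j\le k}|c_j|^2 .
\]
\end{lemma}

\begin{proof}
Let first $c$ be complex, and put $F_k=\sum_{k-1<\omega_j\le k}c_j\varphi_j$. Use the embedding $H^{\frac12-\frac1r}\subset L^r$ on the circle for fixed $x$, and then the triangle inequality in $L^{r/2}_{\tilde V}$. For $\xi$ in a fixed bounded interval $J$ this gives
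\[
\Bigl\|\sum_k\ee^{\ii k\xi}F_k\Bigr\|_{L^r_{\tilde V}(\R^N\times J)}^2\lesssim\Bigl\|\sum_kk^{1-\frac2r}|F_k|^2\Bigr\|_{L^{r/2}_{\tilde V}}\lesssim\sum_km_k(r)^2\|F_k\|_{L^2_V}^2 .
\]
Expanding $\ee^{\ii(\omega_j-k)\xi}$ in its power series, with $|\omega_j-k|\le1$, gives the same bound for $\sum_jc_j\ee^{\ii\omega_j\xi}\varphi_j$. The substitution $\xi=\phi(t)\coloneqq\int_i^t\sqrt d$ is bi-Lipschitz. So the lemma holds with $\ee^{\ii\omega_j\phi}$ in place of $y_j$.

Take $d$ right-continuous and write
\[
y_j=\operatorname{Re}(\ee^{\ii\omega_j\phi}a_j),\qquad a_j=\ee^{-\ii\omega_j\phi}\bigl(y_j-\ii\omega_j^{-1}d^{-1/2}y_j'\bigr).
\]
Let the measure $\nu$ be the derivative of $d^{-1/2}$. Since $y_j'$ is Lipschitz, the product rule and the differential equation give
\[
a_j(t)=a_j(i)+\int_{(i,t]}\beta_j\dd\nu,\qquad\beta_j=-\ii\omega_j^{-1}\ee^{-\ii\omega_j\phi}y_j' .
\]
By \eqref{eq:ode} and \ref{H2}, the quantities $|a_j(i)|$, $\sup_{I_i}|\beta_j|$ and $|\nu|(I_i)$ are uniformly bounded. Apply the first part to the coefficients $c_ja_j(i)$ and, for each fixed $t'\in I_i$, to $c_j\beta_j(t')$. Minkowski's inequality with respect to $|\nu|$ finishes the proof.
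\end{proof}

We also need the Christ--Kiselev lemma \cite{CK} in the following form. Let $1\le a<a_1<\infty$, and let an integral operator with continuous operator-valued kernel be bounded from $L^a(I;Y)$ to $L^{a_1}(I;Y_1)$, where $Y,Y_1$ are Banach spaces. If the kernel is restricted to $t'<t$ or to $t'>t$, the norm grows at most by a factor depending on $a$ and $a_1$.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We first keep only the finitely many modes with $n<\omega_j\le n'$, where $n,n'\in\N_0$. Put
\[
C_n=\sup_{k>n}k^{-s}m_k(r),\qquad\tilde C_n=\sup_{k>n}k^{s-1}m_k(\tilde r),
\]
and let $\ell^2_s$ be the sequence space with norm $(\sum\omega_j^{2s}c_j^2)^{1/2}$. Define
\[
T_i^\pm c=\one_{I_i}\sum_jc_j\frac{\psi_j^\pm}{[\psi_j^\pm](i)}\varphi_j .
\]
By Lemma~\ref{lem:stri}, $T_i^\pm\colon\ell^2_s\to L^r$ has norm $\lesssim C_n$. By the same lemma and duality, $(T_l^\pm)^*\colon L^{\tilde r'}\to\ell^2_{s-1}$ has norm $\lesssim\tilde C_n$.

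Let $i\geq l$. The kernels $\Wr_j^{-1}\psi_j^+(t)\psi_j^-(t')$ on $I_i\times I_l$ define the operator $T_i^+D(T_l^-)^*$, where $D$ is diagonal. By \eqref{eq:dich}, $D\colon\ell^2_{s-1}\to\ell^2_s$ has norm $\lesssim\ee^{-\gamma(i-l)}$. So $T_i^+D(T_l^-)^*\colon L^{\tilde r'}\to L^r$ has norm $\lesssim C_n\tilde C_n\ee^{-\gamma(i-l)}$. For $i\le l$ the same holds with the signs exchanged.

If $i\neq l$, these operators are exactly $\one_{I_i}\cR\one_{I_l}$. If $i=l$, then $\one_{I_i}\cR\one_{I_i}$ is the sum of their restrictions to $t'<t$ and to $t'>t$, and the Christ--Kiselev lemma applies because $\tilde r'\le2<r$. Thus
\begin{align}\label{eq:block}
\|\one_{I_i}\cR\one_{I_l}\|_{L^{\tilde r'}\to L^r}\lesssim C_n\tilde C_n\ee^{-\gamma|i-l|}.
\end{align}

For the bound on $E_s$, fix $t\in I_i$ and let $g$ be supported in $\R^N\times I_l$. We have
\[
R_jg_j(t)=\frac{\psi_j^+(t)}{\Wr_j}\int_{-\infty}^t\psi_j^-g_j+\frac{\psi_j^-(t)}{\Wr_j}\int_t^\infty\psi_j^+g_j ,
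\]
and the derivative is obtained by differentiating only the factors $\psi_j^\pm(t)$. By \eqref{eq:ode} and \eqref{eq:dich},
\[
[R_jg_j](t)\lesssim\omega_j^{-1}\ee^{-\gamma|i-l|}\Bigl(\bigl|((T_l^-)^*\one_{(-\infty,t)}g)_j\bigr|+\bigl|((T_l^+)^*\one_{(t,\infty)}g)_j\bigr|\Bigr).
\]
Taking the $\ell^2_s$ norm gives $E_s(\cR g,t)\lesssim\ee^{-\gamma|i-l|}\|g\|_{\tilde r'}$.

None of the constants depends on $n'$. Since $s\geq0$, the last bound shows that the series defining $\cR g$ converges in $L^2_V(\R^N\times I_i)$. By Fatou's lemma \eqref{eq:block} persists for $n'=\infty$. Taking $n=0$ and summing over $l$ proves \eqref{eq:res}. The global bounds follow from Young's inequality for sequences, as $\tilde r'\le2<r$.

Under either little-$o$ assumption we have $C_n\tilde C_n\to0$. Then $\cR$ is the limit in operator norm of its truncations to finitely many modes. The kernels $G_j$ are continuous and decay exponentially, so each truncation becomes compact when multiplied by $\one_J$ on either side. Hence $\one_J\cR$ and $\cR\one_J$ are compact.
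\end{proof}

\end{document}
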